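\documentclass[aps,pra,reprint,twocolumn]{revtex4-1}

\usepackage{amsmath,amssymb,hyperref}

\newcommand{\ev}[1]{\langle #1 \rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{\textbf{Optimal two-body entanglement witnesses for odd numbers of qubits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive in closed form the exact separable bound of every witness built from permutation-symmetric two-body correlations of an odd number of qubits. The previously known bound, which is equivalent to the generalized spin-squeezing inequalities at zero mean spin, is tight for even particle numbers but generally not for odd ones. Our formula gives a necessary and sufficient condition for such correlations to be reproduced by a fully separable state, and shows that the spin-squeezing polytope must be replaced by a body with a curved boundary. It also yields a nonlinear inequality for any number of qubits. For thermal states of a fully connected XXZ model with weak transverse coupling $\lambda$, this inequality detects entanglement at temperatures of order $1/\ln(1/\lambda)$, which is the true order of the entanglement threshold, whereas the spin-squeezing inequalities detect none above a temperature of order $\lambda$.
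\end{abstract}

\maketitle

\section{Introduction}

Entanglement in many-body systems usually has to be inferred from a few averaged observables~\cite{guehne09}. Correlations summed over all pairs of particles are especially convenient, since they can be read off from the collective spin. They underlie spin-squeezing criteria~\cite{sorensen01}, energy witnesses for fully connected models~\cite{dowling04,toth05} and many-body Bell inequalities~\cite{tura14}. The reference criteria for these data are the generalized spin-squeezing inequalities (SSIs) of T\'oth~et~al.~\cite{toth07,toth09}. They are complete in the limit of many particles, and also at zero mean spin when the number $N$ of qubits is even. They have since been extended to larger spins and other observables~\cite{vitagliano14,vitagliano25}, recovered from a semidefinite relaxation~\cite{frerot22}, and used to estimate entanglement monotones~\cite{mathe25}.

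Tan, Kaszlikowski and Kwek~\cite{tan15} constructed a family of witnesses from symmetric two-body correlations. They proved that their separable bound is attained for even $N$, and pointed out that it is not optimal for odd $N$. The SSIs have the same gap. Its origin is frustration: an odd number of spins cannot be split into two equal antiparallel groups. Exact results for related problems are known in special cases. These include Ising couplings~\cite{barahona86}, isotropic couplings~\cite{schmidt03}, anisotropic triangles~\cite{palle21,konstantinidis22}, and ferromagnetic or two-colourable models with fixed marginals~\cite{toth26}. In this work we find the exact bound for all couplings and all odd $N$, which to our knowledge was not known. Together with the even case, this settles which symmetric two-body correlations are compatible with full separability for every number of qubits.

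Section~\ref{sec:witness} states the bound and the resulting witnesses. Section~\ref{sec:geometry} describes the separable region in correlation space and compares it with the SSIs. Section~\ref{sec:states} treats Dicke states and thermal states that the earlier criteria miss, and section~\ref{sec:conclusion} concludes. The proofs are given in the appendices.

\section{Optimal entanglement witness}\label{sec:witness}

For $N$ qubits and $k,l\in\{x,y,z\}$, let
\begin{align}
S_k=\sum_{i}\sigma_k^{(i)},\qquad
\mathcal{C}_{kl}=\sum_{i\neq j}\sigma_k^{(i)}\sigma_l^{(j)},
\end{align}
so that $\mathcal{C}_{kk}=S_k^2-N$. Given a nonzero real symmetric $3\times3$ matrix $A$ with eigenvalues $a\geq b\geq c$, define
\begin{align}
H_A=\sum_{k,l}A_{kl}\,\mathcal{C}_{kl},\qquad
F(A)=-\min_{\rho_\text{sep}}\Tr(H_A\rho_\text{sep}).
\end{align}
Throughout, separable means fully separable. The operator
\begin{align}
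W=\mathbb{I}+H_A/F(A)
\label{eq:witness}
\end{align}
has a non-negative expectation value on all separable states and a vanishing one on at least one of them. This is the sense in which Ref.~\cite{tan15} calls a witness optimal. The witnesses of that work use two measurement directions, given by unit column vectors $e_0$ and $e_1$, and correspond to
\begin{align}
A=-\frac{\alpha}{2}e_0e_0^T-\frac{\beta}{2}\left(e_0e_1^T+e_1e_0^T\right)-\frac{\gamma}{2}e_1e_1^T .
\end{align}
We allow arbitrary $A$. The known bound~\cite{toth09,tan15} is
\begin{align}
F(A)\leq\max\{Na,\,-N(N-1)c\},
\label{eq:old}
\end{align}
with equality for even $N$.

Our main result is the value of $F(A)$ for odd $N=2m+1\geq3$. If $a+(N-1)c\leq0$, then $F(A)=-N(N-1)c$. \emph{In all other cases $a>0$ and}
\begin{align}
F(A)=(N-1)\,a\left[1+\max\left\{f\!\left(\frac ba\right),f\!\left(\frac ca\right)\right\}\right],
\label{eq:main}
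\end{align}
\emph{where}
\begin{align}
f(t)=
\begin{cases}
\dfrac{t^2}{1+(2m-1)t}, & 0\leq t\leq1,\\[3mm]
\dfrac{(m+1)\,t^2}{1+mt+\sqrt{1+2mt+t^2}}, & -\frac{1}{2m}\leq t\leq0 .
\end{cases}
\label{eq:f}
\end{align}
We prove that no separable state exceeds this value in Appendix~\ref{app:bound}, and construct product states that attain it in Appendix~\ref{app:states}.

On each side of $t=0$, the function $f$ increases strictly with $|t|$ from $0$ to $1/(N-1)$. Hence Eq.~(\ref{eq:main}) is strictly smaller than the bound~(\ref{eq:old}) whenever $a+(N-1)c>0$ and $b<a$. Its two branches come from different arrangements of the Bloch vectors. For $t>0$, two groups of $m$ spins are almost antiparallel and the last spin is perpendicular to their axis. For $t<0$, the spins form two canted groups of sizes $m+1$ and $m$.

For $N=3$ both branches reduce to $t^2/(1+t)$. On the surface $ab+bc+ca=0$ with $a+b+c>0$, this gives $F=2(a+b+c)$, in agreement with the exact product ground states of the XYZ triangle found by Palle and Benton~\cite{palle21}. For $b=c=0$ we recover the odd clique inequality $F=(N-1)a$~\cite{barahona86}.

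As an example with two settings, take $N=3$ and $A=\diag(1,0,-q)$. On the symmetric subspace, $H_A$ splits into two $2\times2$ blocks with lowest eigenvalue $2(1-q)-4\sqrt{1+q+q^2}$. For $q=(3-\sqrt5)/2$ this equals $-6\sqrt q$, while $F=4\sqrt q$. Thus $\ev{W}=-1/2$, compared with the value $-0.430$ reported for three qubits in Ref.~\cite{tan15}.

\section{Geometry of separable correlations}\label{sec:geometry}

Let $N=2m+1$. We collect the data in the matrix $C_{kl}=\ev{\mathcal{C}_{kl}}/(N-1)$, with eigenvalues $\nu_1\leq\nu_2\leq\nu_3$, and define
\begin{align}
\begin{split}
\delta&=1+\nu_1,\\
u&=\max\{-\nu_2,0\}+\max\{-\nu_3,0\},\\
w&=\max\{\nu_2,0\}+\max\{\nu_3,0\}.
\end{split}
\end{align}
For $0\leq\varphi\leq1/(N-1)$, the non-negative solutions of $f(p)=f(-q)=\varphi$ are
\begin{align}
\begin{split}
p(\varphi)&=\frac{(N-2)\varphi+\sqrt{(N-2)^2\varphi^2+4\varphi}}{2},\\
q(\varphi)&=\frac{\sqrt{\varphi^2+(N+1)\varphi}-m\varphi}{m+1}.
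\end{split}
\label{eq:pq}
\end{align}
We show in Appendix~\ref{app:criteria} that \emph{a real symmetric matrix $C$ arises from a separable state if and only if $\Tr C\leq N$ and}
\begin{align}
p(\varphi)\,u+q(\varphi)\,w\leq\delta+\varphi
\quad\text{for all }0\leq\varphi\leq\tfrac{1}{N-1}.
\label{eq:complete}
\end{align}
The separable state can always be chosen to have zero mean spin. For states with zero mean spin, no criterion based on first and second collective moments can therefore be stronger.

For comparison, the SSIs~\cite{toth07,toth09} state that for every subset $I\subseteq\{x,y,z\}$, in every orthogonal frame,
\begin{multline}
\sum_{k\notin I}\ev{\mathcal{C}_{kk}}
-(N-1)\sum_{k\in I}\left(\ev{\mathcal{C}_{kk}}-\ev{S_k}^2\right)\\
\leq N(N-1).
\label{eq:ssi}
\end{multline}
At zero mean spin they amount to $\Tr C\leq N$ together with the single endpoint $\varphi=1/(N-1)$ of Eq.~(\ref{eq:complete}), and they define a polytope of eigenvalues. The other values of $\varphi$ cut curved pieces from this polytope.

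The parameter $\varphi$ can be eliminated when $u$ or $w$ vanishes. In that case Eq.~(\ref{eq:complete}) requires $\delta\geq0$ and one further inequality. If $u=0$ and $\Tr C\leq N$, the inequality is
\begin{align}
w\leq\omega(\delta):=m\delta+\sqrt{(m+1)\,\delta\,[2+(m-1)\delta]}.
\label{eq:hyperbola}
\end{align}
The SSIs only give $w\leq1+2m\delta$, which is the tangent to $\omega$ at $\delta=1$. If $w=0$, the inequality is
\begin{align}
u\leq
\begin{cases}
2\sqrt\delta-(N-2)\delta, & \delta\leq(N-1)^{-2},\\
\delta+1/(N-1), & \delta\geq(N-1)^{-2},
\end{cases}
\label{eq:parabola}
\end{align}
while the SSIs give the second line for all $\delta$.

These two cases cover the two-setting scenario of Ref.~\cite{tan15} completely. There one measures the $2\times2$ block of $C$ in the plane of the settings. Projecting all Bloch vectors onto this plane preserves separability and this block, and sets the other entries to zero. One eigenvalue then vanishes, so $u=0$ or $w=0$.

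Equation~(\ref{eq:hyperbola}) also has a version for any $N\geq2$. Let $K=\mathcal{C}_{xx}+\mathcal{C}_{yy}$. Choose an integer $s$ such that $N+s$ is odd, and now put $2m+1=N+|s|$ and $\Delta=\ev{(S_z-s)^2}-1$. All separable states then satisfy (Appendix~\ref{app:criteria})
\begin{align}
\ev{K}\leq m\Delta+\sqrt{(m+1)\,\Delta\,[4m+(m-1)\Delta]}.
\label{eq:anyN}
\end{align}
We do not claim that this is tight when $s\neq0$.

Equations~(\ref{eq:main}) and~(\ref{eq:complete}) hold unchanged for particles of spin $j$, with each Pauli matrix replaced by the spin component divided by $j$. The reason is that the mean values of these operators again fill the unit ball.

\section{Dicke states and thermal states of XXZ Hamiltonian}\label{sec:states}

The new bound differs from Eq.~(\ref{eq:old}) by a fraction of at most $1/N$, as the asymptotic completeness of the SSIs leads one to expect. Its effect on detection thresholds can nevertheless be arbitrarily large, because of the square root in Eq.~(\ref{eq:anyN}).

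Consider first odd $N$ and the equal mixture of the two Dicke states with $S_z=\pm1$. This is the zero-temperature state of the isotropic ferromagnetic Lipkin-Meshkov-Glick model~\cite{lipkin65} at zero field. It has zero mean spin, $\ev{S_z^2}=1$ and $\ev{K}=N^2-1$. Local dephasing along $z$ multiplies $\ev{K}$ by a factor $v\in[0,1]$ and leaves the distribution of $S_z$ unchanged. The dephased state has $\delta=u=0$ and $w=v(N+1)$, so the SSIs detect it only when $v>1/(N+1)$. Equation~(\ref{eq:hyperbola}) detects it for every $v>0$, and the two settings $\sigma_x$ and $\sigma_z$ suffice for this.

Next consider the fully connected XXZ Hamiltonian
\begin{align}
H=g\,(S_z-s)^2-\lambda K,\qquad g,\lambda>0,
\label{eq:xxz}
\end{align}
with $s=0$ for odd $N$ and $s=1$ for even $N$. Its thermal state is $\rho_T\propto e^{-H/T}$, where $k_B=1$. Fix any $N\geq2$. In Appendix~\ref{app:thermal} we prove that there is a constant $c_N$ such that, for all sufficiently small $\lambda/g$:
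\begin{enumerate}
\item[(i)] $\rho_T$ satisfies all the SSIs~(\ref{eq:ssi}), in all frames, for every $T\geq c_N\lambda$;
\item[(ii)] $\rho_T$ violates Eq.~(\ref{eq:anyN}) at the temperature
\begin{align}
T_*=\frac{4g}{\ln(g/\lambda)};
\end{align}
\item[(iii)] $\rho_T$ is separable for every $T\geq(N+1)^2\,T_*/2$.
\end{enumerate}
Thus Eq.~(\ref{eq:anyN}) locates the entanglement threshold up to a factor independent of $\lambda/g$. The SSIs, and with them the witnesses of Ref.~\cite{tan15}, miss it by a factor that diverges as $\lambda/g\to0$. Math\'e~et~al.~\cite{mathe25} observed numerically that the SSIs often capture the temperature at which entanglement disappears in fully connected XXZ models. The regime above is an exception for every $N$.

\section{Conclusion}\label{sec:conclusion}

We have obtained the exact separable bound for all symmetric two-body witnesses on an odd number of qubits, so that the construction of Ref.~\cite{tan15} is now optimal for every $N$. The bound gives a complete description of the separable two-body correlations, and thereby completes the spin-squeezing inequalities at zero mean spin. The additional criteria use the same measurements as the existing ones. They matter most when the fluctuations of one spin component are close to the minimum allowed by parity, which requires a known particle number and good counting resolution. For nonzero mean spin, Eq.~(\ref{eq:anyN}) goes beyond the spin-squeezing inequalities, but we have not derived a complete set of criteria in that case.

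\appendix

\section{Proof of separable bound}\label{app:bound}

By convexity it is enough to consider pure product states. Work in the eigenbasis of $A$, and let the unit Bloch vectors be $(x_i,y_i,z_i)$. Write $x,y,z\in\mathbb{R}^N$ for the vectors of components and $X,Y,Z$ for their sums. Then
\begin{multline}
\ev{H_A}=a\left(X^2-|x|^2\right)+b\left(Y^2-|y|^2\right)\\
+c\left(Z^2-|z|^2\right).
\end{multline}
The inequalities $0\leq X^2\leq N|x|^2$, and their analogues for $y$ and $z$, give Eq.~(\ref{eq:old}). If $a+(N-1)c\leq0$, that bound is attained by aligning all spins along $z$.

Otherwise $a>0$, and we rescale so that $a=1$. Let $J$ be the $N\times N$ matrix of ones and $R_t=(1-t)\mathbb{I}+tJ$. This matrix is positive definite for $-1/(2m)<t<1$. We have
\begin{align}
G:=N+\ev{H_A}=X^2+y^TR_b\,y+z^TR_c\,z .
\label{eq:G}
\end{align}
Equation~(\ref{eq:main}) says that the minimum of $G$ equals $1-2m\max\{f(b),f(c)\}$.

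We will use an algebraic form of the second branch of $f$. Let $\varphi=f(-q)$ and $\Lambda=\sqrt{1-2mq+q^2}$. From $(1-mq)^2-\Lambda^2=(m^2-1)q^2$ we get
\begin{align}
\Lambda=1-mq-(m-1)\varphi .
\label{eq:Lambda}
\end{align}
Substituting this into $\varphi\,(1-mq+\Lambda)=(m+1)q^2$ gives $\Psi(q,\varphi)=0$, where
\begin{align}
\Psi(q,\varphi):=(m+1)q^2+2mq\varphi+(m-1)\varphi^2-2\varphi .
\label{eq:Psi}
\end{align}

\subsection{Relaxation}

Fix $0<\varphi<1/(2m)$ and take $p,q$ from Eq.~(\ref{eq:pq}). We will show that
\begin{align}
G\geq G_*:=1-2m\varphi\quad\text{whenever } b,c\in[-q,p].
\label{eq:goal}
\end{align}
This suffices, since the endpoint values of $\varphi$ follow by continuity.

As $R_t$ is affine in $t$, both $R_b$ and $R_c$ are convex combinations of $R_p$ and $R_{-q}$. Hence $G$ can be written as
\begin{align}
G=X^2+\Tr(R_pU)+\Tr(R_{-q}V),
\label{eq:relaxed}
\end{align}
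with real positive semidefinite $N\times N$ matrices $U,V$ that satisfy $x_i^2+U_{ii}+V_{ii}=1$ for all $i$. We minimize Eq.~(\ref{eq:relaxed}) over the compact set of all such triples $(x,U,V)$. The use of Gram matrices and Lagrange multipliers is standard in the theory of classical spin systems~\cite{schmidt03}.

Suppose, for a contradiction, that a minimizer has $G<G_*$. Note that $G>0$. Indeed, $G=0$ would force $U=V=0$, $x_i=\pm1$ and $X=0$, which is impossible for odd $N$.

We first show that no $x_i$ vanishes. For any vector $v$, the Cauchy-Schwarz inequality gives
\begin{align}
v^TR_t\,v\geq\frac{v_i^2}{(R_t^{-1})_{ii}}
=\left[1-\frac{2mt^2}{1+(2m-1)t}\right]v_i^2 .
\end{align}
For $t=p$ the bracket equals $G_*$. For $t=-q$ it is at least $G_*$, because $\Psi(q,\varphi)=0$ can be rearranged as
\begin{align}
2\varphi\,[1-(2m-1)q]-2q^2=(m-1)(\varphi-q)^2\geq0 .
\end{align}
Therefore $G\geq G_*(U_{ii}+V_{ii})=G_*(1-x_i^2)$, and so $x_i\neq0$.

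Write $U$ and $V$ as Gram matrices of vectors in $\mathbb{R}^N$. The constraints then describe a product of $N$ unit spheres. There are thus Lagrange multipliers $D_i$, forming a diagonal matrix $D$, such that
\begin{align}
\begin{gathered}
D_ix_i=X,\\
(R_p-D)U=0,\qquad (R_{-q}-D)V=0 .
\end{gathered}
\label{eq:stationary}
\end{align}
These equations imply $G=\sum_iD_i$. If $X=0$, all $D_i$ would vanish, contradicting $G>0$. Reversing $x$ if necessary, we take $X>0$.

\subsection{Signs of the components}

Let a bar denote the average over some group of permutations of the particles, and choose signs $\epsilon_i=\pm1$. For $0\leq\theta\leq1$, set
\begin{align}
\begin{gathered}
U(\theta)=(1-\theta)U+\theta\overline U,\quad
V(\theta)=(1-\theta)V+\theta\overline V,\\
x_i(\theta)=\epsilon_i\sqrt{(1-\theta)x_i^2+\theta\,\overline{x_i^2}} .
\end{gathered}
\end{align}
These triples satisfy the constraints, and the two traces in Eq.~(\ref{eq:relaxed}) do not depend on $\theta$. Minimality gives $|X(\theta)|\geq X>0$ along the whole path. In particular, $X(\theta)$ cannot change sign.

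Take the group of all permutations and any signs with $\sum_i\epsilon_i>0$. Then $X(1)>0$, and hence
\begin{align}
\sum_i\epsilon_i|x_i|=X(0)\geq X .
\label{eq:signs}
\end{align}
If most of the $x_i$ were negative, reversing all their signs would violate Eq.~(\ref{eq:signs}). If more than $m+1$ were positive, reversing one positive sign would violate it. So exactly $m+1$ of the $x_i$ are positive. Exchanging the signs of a positive $x_i$ and a negative $x_j$ shows, again by Eq.~(\ref{eq:signs}), that $x_i\leq|x_j|$.

Now take the actual signs, and the group that permutes only the $m$ particles with negative $x_j$. Then $X(1)\geq X$ says that the root mean square of these $|x_j|$ does not exceed their mean. They are therefore all equal.

Since $D_i=X/x_i$, we may label the multipliers so that $m$ of them equal $-d<0$, and the others satisfy
\begin{align}
D_0\geq D_i\geq d,\qquad i=1,\dots,m .
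\end{align}
Put $E_i=D_i-d\geq0$ and $E=\sum_{i=1}^mE_i$. The identities $G=\sum D_i$ and $\sum 1/D_i=\sum x_i/X=1$, with sums over all particles, become
\begin{align}
G=D_0+E,\qquad
\sum_{i=1}^m\left(\frac1d-\frac1{D_i}\right)=\frac1{D_0}-1 .
\label{eq:sums}
\end{align}
As $G<1$, we have $D_0<1$, and hence $E>0$.

\subsection{The matrix $U$ vanishes}

By Eq.~(\ref{eq:stationary}), it is enough to prove that $R_p-D$ is positive definite. Let $P=1-p$ and $L=1+(2m-1)p$. Then
\begin{align}
G_*=P+\frac{pP}{L},\qquad R_p-D=\diag(P-D_i)+pJ .
\end{align}
The claim is clear if $D_0<P$, so assume that $\eta:=D_0-P\geq0$. The hypothesis $G<G_*$ now reads
\begin{align}
L(\eta+E)<pP .
\label{eq:small}
\end{align}

We compare the $m$ pairs $(D_i,-d)$ with a single effective pair. The function $h(r)=1/r-1/(r+E)$ decreases strictly from $\infty$ to $0$ on $r>0$. Define $\hat d>0$ by $h(\hat d)=1/D_0-1$, and set $\hat D=\hat d+E$. Equivalently,
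\begin{align}
\hat d\hat D=\frac{ED_0}{1-D_0}=\frac{E(P+\eta)}{p-\eta}.
\end{align}
We claim that
\begin{align}
\hat d\leq d,\qquad \hat D\geq D_i\quad(i=1,\dots,m).
\label{eq:compare}
\end{align}
The function $r\mapsto1/d-1/(d+r)$ is concave and vanishes at $0$, so it is subadditive. Equation~(\ref{eq:sums}) then gives $h(d)\leq h(\hat d)$, which is the first claim. The second is trivial if $D_i\leq E$. If $D_i>E$, then
\begin{align}
h(D_i-E)&=\frac1{d-(E-E_i)}-\frac1d+\frac1d-\frac1{D_i}\nonumber\\
&\geq\frac{E-E_i}{d^2}+\frac1d-\frac1{D_i}\geq h(\hat d),
\end{align}
where the last step uses $E_j/d^2\geq1/d-1/D_j$ for $j\neq i$. Hence $D_i-E\leq\hat d$, as claimed.

Let $\Pi=(P-\hat D)(P+\hat d)=P^2-PE-\hat d\hat D$. Expanding, and using $P+2mp=L\geq1+p$, we find
\begin{align}
&(p-\eta)\Pi-mp\eta\,(2P-E)\nonumber\\
&\quad=pP^2-\eta PL-EP(1+p)+(m-1)p\eta E\nonumber\\
&\quad\geq P\,[\,pP-L(\eta+E)\,]>0 .
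\label{eq:key}
\end{align}
Here $p-\eta=1-D_0>0$, and $E<P$ by Eq.~(\ref{eq:small}). Thus $\Pi>0$, which means that $\hat D<P$. By Eq.~(\ref{eq:compare}), all multipliers other than $D_0$ are smaller than $P$. Summing over these $2m$ multipliers,
\begin{align}
\Sigma:=\sum_{i\neq0}\frac1{P-D_i}
&\leq\frac m{P-\hat D}+\frac m{P+\hat d}\nonumber\\
&=\frac{m(2P-E)}{\Pi}.
\end{align}
Together with Eq.~(\ref{eq:key}), this gives $\eta\,(1/p+\Sigma)<1$.

Finally, take any nonzero $y\in\mathbb{R}^N$ with component sum $Y$, and let $\Theta=pY^2+\sum_{i\neq0}(P-D_i)y_i^2>0$. Applying the Cauchy-Schwarz inequality to $y_0=Y-\sum_{i\neq0}y_i$ gives $y_0^2\leq(1/p+\Sigma)\Theta$. Therefore
\begin{align}
y^T(R_p-D)\,y=\Theta-\eta y_0^2>0 ,
\end{align}
and $U=0$.

\subsection{The remaining planar case}

If $V$ also vanished, we would have $x_i=\pm1$ and $G=X^2\geq1$. So $V\neq0$. Let $Q=1+q$. The matrix $R_{-q}-D=\diag(Q-D_i)-qJ$ is singular, and all $Q-D_i$ are positive. Its kernel is therefore spanned by the vector with entries $1/(Q-D_i)$, and
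\begin{align}
\sum_i\frac1{Q-D_i}=\frac1q .
\label{eq:singular}
\end{align}
It follows that $V=zz^T$, with $z_i=\zeta/(Q-D_i)$ for some $\zeta>0$. The constraint $x_i^2+z_i^2=1$ says that each $D_i$ solves
\begin{align}
\psi(r):=\frac{X^2}{r^2}+\frac{\zeta^2}{(Q-r)^2}=1 .
\end{align}

The function $\psi$ is strictly convex on $(0,Q)$, so the positive multipliers take at most two values. Suppose that they take two. At the larger value $D_0$ we then have
\begin{align}
0<\psi'(D_0)=\frac{2\,(D_0-Qx_0^2)}{D_0\,(Q-D_0)} .
\end{align}
A second-variation argument shows that this value occurs only once. If two particles had it, both would have the vector $(x_0,z_0)$. Rotate them in their plane by the angles $\epsilon$ and $-\epsilon$. By stationarity, the displacements $\delta x,\delta z$ change $G$ by
\begin{multline}
\delta x^T(J-D)\,\delta x+\delta z^T(R_{-q}-D)\,\delta z\\
=2\epsilon^2\,(Qx_0^2-D_0)+O(\epsilon^3).
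\end{multline}
This is negative for small $\epsilon$, contradicting minimality. In all cases, therefore, $D_1=\dots=D_m$.

Put $\mu=1-D_0$. Then $D_1-d=E/m$, and Eq.~(\ref{eq:sums}) gives $dD_1=E(1-\mu)/\mu$. Equation~(\ref{eq:singular}) becomes
\begin{align}
\frac1{q+\mu}+\frac{2mQ-E}{Q^2-QE/m-E(1-\mu)/\mu}=\frac1q .
\end{align}
After clearing denominators and dividing by $Q$, this is
\begin{multline}
\mu\,[1-(2m-1)q]-2mq^2\\
+E\left[\frac{m-1}{m}\,\mu-(1-q)\right]=0 .
\end{multline}
Write $G=1-2m\tilde\varphi$, so that $E=\mu-2m\tilde\varphi$. Substituting and completing the square in $\mu$ yields
\begin{align}
\Psi(q,\tilde\varphi)=\frac{m-1}{m^2}\,[\,\mu-m(q+\tilde\varphi)\,]^2\geq0 .
\end{align}
On the other hand, $0<G<G_*$ means that $\varphi<\tilde\varphi<1/(2m)$. For $r$ in this range,
\begin{align}
\partial_r\Psi(q,r)=2\,[\,mq+(m-1)r-1\,]<0 .
\end{align}
Hence $\Psi(q,\tilde\varphi)<\Psi(q,\varphi)=0$. This contradiction proves Eq.~(\ref{eq:goal}).

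\section{Product states attaining the bound}\label{app:states}

We keep $a=1$. For each $t\in\{b,c\}$, we give a product state with $G=1-2mf(t)$. Its Bloch vectors lie in the plane spanned by the eigenvectors of $A$ for $1$ and $t$, and we list their components in that order.

For $t=p\geq0$, let $r=p/[1+(2m-1)p]\leq1$. Take $m$ vectors $(\sqrt{1-r^2},-r)$, $m$ vectors $(-\sqrt{1-r^2},-r)$ and one vector $(0,1)$. Then $X=0$ and
\begin{align}
G&=(1-p)(1+2mr^2)+p\,(1-2mr)^2\nonumber\\
&=1-2mf(p).
\end{align}

For $t=-q<0$, let $\varphi=f(-q)$. The ratio $\varphi/q$ increases with $q$ and equals $1$ at $q=1/(2m)$. Take
\begin{align}
\begin{split}
m+1\text{ vectors }&(x_*,\,z_*),\\
m\text{ vectors }&\bigl(-(1+q+\varphi)\,x_*,\ \varphi z_*/q\bigr).
\end{split}
\end{align}
Both are unit vectors if
\begin{align}
x_*^2=1-z_*^2=\frac{1-\varphi^2/q^2}{(1+q+\varphi)^2-\varphi^2/q^2}\in[0,1).
\end{align}
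Assign to the two groups the multipliers
\begin{align}
\begin{split}
D_+&=1-m(q+\varphi),\\
D_-&=(m+1)q+(m-1)\varphi-1 .
\end{split}
\end{align}
The equations $Jx=Dx$ and $R_{-q}z=Dz$ hold identically on the first group. On the second group, each follows from $\Psi(q,\varphi)=0$. Hence $G=(m+1)D_++mD_-=1-2m\varphi$. This completes the proof of Eq.~(\ref{eq:main}).

\section{Derivation of nonlinear criteria}\label{app:criteria}

We first show that the conditions of section~\ref{sec:geometry} are necessary. The trace condition is the case $A=-\mathbb{I}$. For Eq.~(\ref{eq:complete}), choose $A$ diagonal in an eigenbasis of $C$. Pair $\nu_1$ with the eigenvalue $1$, and pair each of $\nu_2,\nu_3$ with $p(\varphi)$ if it is negative and with $-q(\varphi)$ otherwise. Then $-\Tr(AC)=-\nu_1+pu+qw$, while $F(A)=(N-1)(1+\varphi)$.

For sufficiency, the matrices $C$ of separable states form a compact convex set. We must therefore check that $-\Tr(AC)\leq F(A)/(N-1)$ for every $A$. Suppose that $a=1$ and $1+(N-1)c\geq0$, and put $\varphi=\max\{f(b),f(c)\}$. Then $b,c\in[-q(\varphi),p(\varphi)]$. The trace inequality for symmetric matrices gives
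\begin{align}
-\Tr(AC)&\leq-\nu_1-b\nu_2-c\nu_3\nonumber\\
&\leq-\nu_1+pu+qw\leq1+\varphi ,
\end{align}
as required. If instead $a+(N-1)c<0$, let $r=-[a+(N-1)c]/N>0$. The matrix $A'=A+r\mathbb{I}$ is either zero or a positive multiple of one just treated, and $F(A)=F(A')+rN(N-1)$. The inequality for $A$ follows from that for $A'$ and from $\Tr C\leq N$. Mixing each product state equally with the state whose Bloch vectors are reversed preserves $C$ and removes the mean spin.

Next we eliminate $\varphi$. The value $\varphi=0$ gives $\delta\geq0$. For $w=0$, the remaining condition is that $u$ not exceed
\begin{align}
\inf_{0<p\leq1}\frac{\delta+f(p)}p=\inf_{r\geq1}\left(\delta r+\frac1{r+N-2}\right),
\end{align}
which is the right-hand side of Eq.~(\ref{eq:parabola}).

For $u=0$ we need the infimum of $(\delta+\varphi)/q$, where $\varphi=f(-q)$. This $\varphi$ is convex in $q$, because $F$ is convex in $A$. The infimum is therefore the slope $\varphi'$ at a point where $q\varphi'-\varphi=\delta$. Differentiating $\Psi=0$ and using Eq.~(\ref{eq:Lambda}), we get
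\begin{align}
\varphi'=\frac{(m+1)q+m\varphi}{\Lambda},\qquad
\delta=q\varphi'-\varphi=\frac\varphi\Lambda .
\end{align}
As $q$ runs from $0$ to $1/(2m)$, this $\delta$ covers $[0,1]$. Moreover, $\varphi'-m\delta=(m+1)q/\Lambda$, and $\Psi=0$ gives $\delta\,[2+(m-1)\delta]=(m+1)q^2/\Lambda^2$. Hence $\varphi'=\omega(\delta)$. For $\delta>1$, both Eq.~(\ref{eq:complete}) and Eq.~(\ref{eq:hyperbola}) already follow from $w\leq\Tr C\leq N=\omega(1)$.

The same minimization, applied to $A=\diag(-q,-q,1)$ in any frame, shows that separable states of $2m+1$ qubits obey
\begin{align}
C_{xx}+C_{yy}\leq\omega(1+C_{zz}).
\label{eq:frame}
\end{align}
When $C_{zz}>0$, this follows instead from $C_{xx}+C_{yy}\leq2m+1$, which is a case of Eq.~(\ref{eq:old}).

To obtain Eq.~(\ref{eq:anyN}), append to a separable $N$-qubit state $|s|$ further qubits, in $\sigma_z$ eigenstates whose eigenvalues sum to $-s$. The enlarged state is separable and has $2m+1$ qubits. It satisfies $C_{xx}+C_{yy}=\ev{K}/(2m)$ and $1+C_{zz}=\Delta/(2m)$, so Eq.~(\ref{eq:frame}) gives the claim.

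\section{Estimates for thermal states}\label{app:thermal}

Let $\tau=g/T$, $\xi=\lambda/T$ and $M=(S_z-s)^2-1$. The operator $M$ is diagonal and commutes with $K$. Its eigenvalues lie in $\{0,8,24,\dots\}$ and are smaller than $(N+1)^2$. The thermal state is
\begin{align}
\rho(\tau,\xi)\propto e^{-\tau M}e^{\xi K}.
\end{align}
It extends continuously to $\tau=\infty$, where it is supported on the sectors $S_z=s\pm1$ and populates both. All constants below depend only on $N$.

(i) It suffices to test the SSIs in a frame that diagonalizes a certain linear combination of the second-moment and covariance matrices of the collective spin (Observation~4 of Ref.~\cite{toth09}). By axial symmetry, $x,y,z$ is such a frame. At $\xi=0$ the state is diagonal. The left-hand side of Eq.~(\ref{eq:ssi}) then equals $(N-1)(N-\operatorname{Var}S_z)$ if $z\in I$, and $\ev{S_z^2}-N$ otherwise. Both are strictly smaller than $N(N-1)$ for every $\tau\in[0,\infty]$. By compactness there is a $\xi_0>0$ such that all the SSIs hold for all $\tau$ whenever $0\leq\xi\leq\xi_0$. We take $c_N=1/\xi_0$.

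(ii) At $T=T_*$ we have $e^{-4\tau}=\lambda/g$ and $\xi=\tau\lambda/g$. Thus $\tau\to\infty$ and $\xi\to0$ as $\lambda/g\to0$. Since $K$ has zero diagonal,
\begin{align}
\ev{K}=\xi\,\Tr[K^2\rho(\tau,0)]+O(\xi^2)
\end{align}
uniformly in $\tau$. The trace tends to a positive limit, because $K$ is nonzero on the sector $S_z=s-1$. So $\ev{K}$ is at least a positive constant times $\tau\lambda/g$. Meanwhile $\Delta=\ev{M}=O(e^{-8\tau})$, so the right-hand side of Eq.~(\ref{eq:anyN}) is $O(\lambda/g)$. As $\tau\to\infty$, the inequality is violated.

(iii) Let $\epsilon=e^{-\tau(N+1)^2}$ and write
\begin{multline}
e^{-\tau M}e^{\xi K}=\left(e^{-\tau M}-\epsilon\mathbb{I}\right)\\
+\epsilon\left[\mathbb{I}+\epsilon^{-1}e^{-\tau M}\left(e^{\xi K}-\mathbb{I}\right)\right].
\end{multline}
The first term is diagonal and non-negative, hence separable. For $T\geq(N+1)^2T_*/2$ we have $\epsilon^{-1}\leq\sqrt{g/\lambda}$ and $\xi\leq(\lambda/g)\ln(g/\lambda)$. The square bracket therefore tends to $\mathbb{I}$ as $\lambda/g\to0$, uniformly in such $T$. All states in some neighbourhood of the maximally mixed state are separable~\cite{zyczkowski98}, so $\rho_T$ is separable for small enough $\lambda/g$.

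\begin{thebibliography}{99}

\bibitem{guehne09} O.~G\"uhne and G.~T\'oth, Phys. Rep. \textbf{474}, 1 (2009).

\bibitem{sorensen01} A.~S{\o}rensen, L.-M.~Duan, J.~I.~Cirac, and P.~Zoller, Nature \textbf{409}, 63 (2001).

\bibitem{dowling04} M.~R.~Dowling, A.~C.~Doherty, and S.~D.~Bartlett, Phys. Rev. A \textbf{70}, 062113 (2004).

\bibitem{toth05} G.~T\'oth, Phys. Rev. A \textbf{71}, 010301(R) (2005).

\bibitem{tura14} J.~Tura, R.~Augusiak, A.~B.~Sainz, T.~V\'ertesi, M.~Lewenstein, and A.~Ac\'in, Science \textbf{344}, 1256 (2014).

\bibitem{toth07} G.~T\'oth, C.~Knapp, O.~G\"uhne, and H.~J.~Briegel, Phys. Rev. Lett. \textbf{99}, 250405 (2007).

\bibitem{toth09} G.~T\'oth, C.~Knapp, O.~G\"uhne, and H.~J.~Briegel, Phys. Rev. A \textbf{79}, 042334 (2009).

\bibitem{vitagliano14} G.~Vitagliano, I.~Apellaniz, I.~L.~Egusquiza, and G.~T\'oth, Phys. Rev. A \textbf{89}, 032307 (2014).

\bibitem{vitagliano25} G.~Vitagliano, O.~G\"uhne, and G.~T\'oth, Quantum \textbf{9}, 1844 (2025).

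\bibitem{frerot22} I.~Fr\'erot, F.~Baccari, and A.~Ac\'in, PRX Quantum \textbf{3}, 010342 (2022).

\bibitem{mathe25} J.~Math\'e, A.~Usui, O.~G\"uhne, and G.~Vitagliano, \emph{Estimating the best separable approximation of non-pure spin-squeezed states}, arXiv:2504.07814.

\bibitem{tan15} E.~Y.-Z.~Tan, D.~Kaszlikowski, and L.~C.~Kwek, \emph{Entanglement witness via symmetric two-body correlations}, arXiv:1511.02471.

\bibitem{barahona86} F.~Barahona and A.~R.~Mahjoub, Math. Program. \textbf{36}, 157 (1986).

\bibitem{schmidt03} H.-J.~Schmidt and M.~Luban, \emph{Classical ground states of symmetrical Heisenberg spin systems}, arXiv:cond-mat/0209157.

\bibitem{palle21} G.~Palle and O.~Benton, \emph{Exactly solvable spin-1/2 XYZ models with highly-degenerate, partially ordered, ground states}, arXiv:2101.12140.

\bibitem{konstantinidis22} N.~P.~Konstantinidis, \emph{Competition between frustration and spin dimensionality in the classical antiferromagnetic $n$-vector model with arbitrary $n$}, arXiv:2207.10535.

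\bibitem{toth26} G.~T\'oth and J.~Pitrik, \emph{Quantum Fisher information and separable energy minima in spin systems}, arXiv:2605.03022.

\bibitem{lipkin65} H.~J.~Lipkin, N.~Meshkov, and A.~J.~Glick, Nucl. Phys. \textbf{62}, 188 (1965).

\bibitem{zyczkowski98} K.~\.Zyczkowski, P.~Horodecki, A.~Sanpera, and M.~Lewenstein, Phys. Rev. A \textbf{58}, 883 (1998).

\end{thebibliography}

\end{document}
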